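\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\W{\mathcal{W}}
\def\V{\mathcal{V}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\Ham{\mathcal{H}}
\def\bK{\mathbf{K}}
\def\ins{\mathbf{i}}
\def\g{\mathfrak{g}}
\def\R{\mathbb{R}}
\def\nh{\mathrm{nh}}
\def\red{\mathrm{red}}
\def\JK{\langle\J,\K\rangle}
\def\pJK{\pi_{\J\!\K}}
\DeclareMathOperator{\cycl}{cycl}

\title{The nonholonomic Jacobiator via the product rule\\ and the geometry of reduced brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
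We give a short, self-contained proof of Balseiro's global formula for the Jacobiator of a nonholonomic bracket and of its gauge transformations. The bracket is written as the critical value of a quadratic function, and the formula follows by differentiating this expression once. The argument accepts any 2-form that induces the bracket. Applying it to a second 2-form, built from the horizontal part of the Liouville form, we also recover her results on twisted Poisson and Poisson structures on reduced spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A mechanical system on a manifold $Q$ is nonholonomic when its velocities are confined to a non-involutive subbundle $D\subset TQ$. On the hamiltonian side, the motion takes place in a subbundle $\M\subset T^*Q$. It is generated by a bivector field $\pi_\nh$, obtained by inverting the pullback $\Omega$ of the canonical 2-form along a distribution $\C\subset T\M$ \cite{BS,SM}. Other brackets of interest are the gauge transformations $\pi_B$ of $\pi_\nh$, in which $\Omega$ is replaced by $\Omega-B$ \cite{BGN,SW}. None of these brackets is Poisson. Their quotients by a symmetry group may be, and this is decided by their Jacobiators.

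Koon and Marsden \cite{KM} computed the Jacobiator of $\pi_\nh$ in adapted coordinates. The main theorem of Balseiro's paper \cite[Thm.~3.2]{Bal} is a global formula, valid for every $\pi_B$. If $\W$ is a complement of $\C$, with curvature $\bK$, and $\W\subset\ker B$, then
\begin{equation}\label{Eq:Main}
\tfrac12[\pi_B,\pi_B](\alpha,\beta,\gamma)
=\cycl\big[\,\Omega(\bK(X,Y),Z)-\gamma(\bK(X,Y))\,\big]+dB(X,Y,Z),
\end{equation}
where $X,Y,Z$ are the images of $\alpha,\beta,\gamma$ under $\pi_B^\sharp$.

The proof in \cite{Bal} introduces the bracket that $\pi_B$ induces on 1-forms, and quotes the identity measuring the failure of $\pi_B^\sharp$ to preserve brackets. From it an auxiliary cyclic identity is derived. The Lie brackets in that identity are then split along $\C\oplus\W$, and the pieces are regrouped into the six-term formula for an exterior derivative. The later papers we know that use the formula, such as \cite{Bal2,BF,BY}, quote it from \cite{Bal}.

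In this paper we replace that chain by one use of the product rule. With $\omega=\Omega-B$, each of $\gamma(Y)$, $-\beta(Z)$ and $\omega(Y,Z)$ equals $\pi_B(\beta,\gamma)$, and so
$$
\pi_B(\beta,\gamma)=\gamma(Y)-\beta(Z)-\omega(Y,Z).
$$
Differentiating along $X$, in any chart, and summing cyclically gives \eqref{Eq:Main}.

The argument applies to every $\omega$ with the correct restriction to $\C$, and this freedom also shortens the theory with symmetries. A second choice of $\omega$ removes the need for the Bianchi identity of \cite[Prop.~4.12]{Bal}, for the computations in moving frames of \cite[Props.~5.5 and 5.8]{Bal}, and for the appendix of that paper.

Let us say what is borrowed. The theorems below are Balseiro's; our contribution lies in the proofs. Differentiating a stationary expression is the classical idea behind the envelope theorem, and a close relative is the differentiation of generalized inverses \cite{GP}. We do not claim the identity of Lemma~\ref{L:Key} as new. It can be extracted from the behaviour of the Courant bracket under gauge transformations \cite{Cou,SW}. When $\ker\omega$ complements the distribution, a formula of the same type is obtained in \cite{LGIMR}, using an auxiliary symmetric tensor and a conjugate Schouten bracket. The horizontal part of the Liouville form was used for Chaplygin systems in \cite{CCLM} and in the proof of \cite[Prop.~2.2]{HGN}, and the link between Chaplygin reduction and the symmetries of Section~\ref{Ss:Vertical} is developed in \cite{BF}. No result of these works is assumed here.

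\medskip
\noindent{\it Outline of the paper}. Section~\ref{S:Prelim} fixes definitions and signs, and Section~\ref{S:Jac} proves \eqref{Eq:Main}. The remaining sections treat its consequences: the Jacobiators in the presence of symmetries (Section~\ref{S:Sym}), and the Poisson structure on the reduced space, with its leaves and its relation to the dynamics (Section~\ref{S:Poisson}).

\section{Bivector fields and nonholonomic systems}\label{S:Prelim}

\subsection{Bivector fields and their gauge transformations}

For a bivector field $\pi$ on a manifold $P$ we write $\{f,g\}=\pi(df,dg)$ and $\beta(\pi^\sharp\alpha)=\pi(\alpha,\beta)$. Its {\it Jacobiator} is the trivector field determined by
\begin{equation}\label{Eq:Jac}
\tfrac12[\pi,\pi](df,dg,dh)=\cycl\,\{f,\{g,h\}\},
\end{equation}
where $\cycl$ is the sum over cyclic permutations. For a 3-form $\phi$ we put
$(\pi^\sharp\phi)(\alpha,\beta,\gamma)=-\phi(\pi^\sharp\alpha,\pi^\sharp\beta,\pi^\sharp\gamma)$.
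One calls $\pi$ a {\it $\phi$-twisted Poisson} structure if $\phi$ is closed and $\frac12[\pi,\pi]=\pi^\sharp\phi$.

Let $F\subset TP$ be a subbundle and $\omega$ a 2-form on $P$ with $\omega|_F$ nondegenerate. The bivector field {\it defined by} $(F,\omega)$ is given by the conditions
\begin{equation}\label{Eq:Def}
\pi^\sharp\alpha\in F,\qquad
\lambda_\alpha:=\alpha+\ins_{\pi^\sharp\alpha}\,\omega\ \text{ vanishes on }F.
\end{equation}
The bivector depends only on $\omega|_F$, whereas $\lambda_\alpha$ depends on $\omega$.

A bivector field $\pi_B$ is the {\it gauge transformation} of $\pi$ by a 2-form $B$ if
\begin{equation}\label{Eq:Gauge}
\pi_B^\sharp(\alpha+\ins_{\pi^\sharp\alpha}B)=\pi^\sharp\alpha\qquad\text{for all }\alpha\in T^*P.
\end{equation}
The map $\alpha\mapsto\alpha+\ins_{\pi^\sharp\alpha}B$ is then invertible, as the usual definition requires: if it kills $\alpha$, then $\pi^\sharp\alpha=0$, and so $\alpha=0$. When $\pi$ is defined by $(F,\omega)$, we have
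$$
\ins_{\pi^\sharp\alpha}(\omega-B)|_F=-(\alpha+\ins_{\pi^\sharp\alpha}B)|_F .
$$
Hence $\pi_B$ exists exactly when $(\omega-B)|_F$ is nondegenerate, and it is then defined by $(F,\omega-B)$.

\subsection{The nonholonomic bracket}

Let $\kappa$ be the kinetic energy metric on $Q$ and $D\subset TQ$ the constraint subbundle. Put $\M=\{\kappa(v,\cdot):v\in D\}\subset T^*Q$, with projection $\tau:\M\to Q$, and let $\C=(T\tau)^{-1}(D)$. We denote by $\Theta$ and $\Omega=-d\Theta$ the pullbacks to $\M$ of the Liouville form $\Theta_Q$ and of $\Omega_Q=-d\Theta_Q$.

The restriction $\Omega|_\C$ is nondegenerate \cite{BS}, for the following reason. An element $u\in\M_q$, seen as a vector tangent to the fiber, lies in $\C$ and satisfies $\Omega(v,u)=u(T\tau\,v)$. Moreover, restriction of covectors is an isomorphism $\M\to D^*$. So if $v\in\C$ is $\Omega$-orthogonal to $\C$, then $T\tau\,v=0$. Thus $v$ is itself an element of $\M_q$; it annihilates $D_q$, and is therefore zero. Note that this argument applies to {\it any} subbundle of $T^*Q$ that restricts isomorphically to $D^*$.

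The {\it nonholonomic bivector} $\pi_\nh$ is defined by $(\C,\Omega)$. If $\Ham$ is the hamiltonian restricted to $\M$, the motion is the flow of $X_\nh=-\pi_\nh^\sharp(d\Ham)$. If $\ins_{X_\nh}B=0$, then also $X_\nh=-\pi_B^\sharp(d\Ham)$, and the gauge transformation is called {\it dynamical} \cite{BGN}.

\section{The Jacobiator formula}\label{S:Jac}

From now on $X,Y,Z$ denote the images of $\alpha,\beta,\gamma$ under the bivector being considered, and cyclic sums permute both triples together.

\begin{lemma}\label{L:Key}
If $\pi$ is defined by $(F,\omega)$, then for all 1-forms $\alpha,\beta,\gamma$,
$$
\tfrac12[\pi,\pi](\alpha,\beta,\gamma)=\cycl\,\lambda_\gamma([X,Y])-d\omega(X,Y,Z).
$$
\end{lemma}

\begin{proof}
Both sides are tensorial, the right one because $\lambda_\gamma$ annihilates $X$ and $Y$. So we may work in a chart and take $\alpha,\beta,\gamma$ constant. By \eqref{Eq:Jac}, the left side is then $\cycl\,\partial_X(\pi(\beta,\gamma))$, where $\partial_X$ is the componentwise derivative along $X$.

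By \eqref{Eq:Def} we have $\pi(\beta,\gamma)=\gamma(Y)=-\beta(Z)=\omega(Y,Z)$, so
\begin{equation}\label{Eq:Stat}
\pi(\beta,\gamma)=\gamma(Y)-\beta(Z)-\omega(Y,Z).
\end{equation}
Since $\lambda_\gamma=\gamma-\omega(\cdot,Z)$ and $\lambda_\beta=\beta+\omega(Y,\cdot)$, the product rule gives
$$
\partial_X(\pi(\beta,\gamma))=\lambda_\gamma(\partial_XY)-\lambda_\beta(\partial_XZ)-(\partial_X\omega)(Y,Z).
$$
In the cyclic sum, $\lambda_\gamma$ is evaluated on $\partial_XY-\partial_YX=[X,Y]$, and the last terms add up to $-d\omega(X,Y,Z)$.
\end{proof}

Given a splitting $T\M=\C\oplus\W$, with projections $P_\C$ and $P_\W$, its {\it curvature} is the $\W$-valued 2-form $\bK(U,U')=-P_\W[P_\C U,P_\C U']$.

\begin{theorem}[{\cite[Thm.~3.2]{Bal}}]\label{T:Main}
Let $\W$ be any complement of $\C$, and let $\pi_B$ be the gauge transformation of $\pi_\nh$ by a 2-form $B$ with $\W\subset\ker B$. Then \eqref{Eq:Main} holds for all $\alpha,\beta,\gamma\in T^*\M$.
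\end{theorem}

\begin{proof}
Let $\omega$ be any 2-form such that $(\C,\omega)$ defines $\pi_B$. As $\lambda_\gamma$ vanishes on $\C$, we have $\lambda_\gamma([X,Y])=-\lambda_\gamma(\bK(X,Y))$, and Lemma~\ref{L:Key} reads
\begin{equation}\label{Eq:Any}
\tfrac12[\pi_B,\pi_B](\alpha,\beta,\gamma)
=\cycl\big[\,\omega(\bK(X,Y),Z)-\gamma(\bK(X,Y))\,\big]-d\omega(X,Y,Z).
\end{equation}
Take $\omega=\Omega-B$. Then $-d\omega=dB$, and $B(\bK(X,Y),Z)=0$ because $\bK$ has values in $\W$.
\end{proof}

The case $B=0$ is the global form of the Koon--Marsden formula. Equation \eqref{Eq:Any} also covers 2-forms $B$ that do not vanish on $\W$.

\begin{remark}
The choice of \eqref{Eq:Stat} has a variational explanation. The pair $(Y,Z)$ is the critical point of $(y,z)\mapsto\gamma(y)-\beta(z)-\omega(y,z)$ under the constraints $y,z\in F$, with Lagrange multipliers $\lambda_\gamma$ and $-\lambda_\beta$. The critical value changes from point to point for two reasons. The form $\omega$ varies, which produces $d\omega$, and the subspace $F$ varies, which produces the curvature.
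\end{remark}

\section{The Jacobiator in the presence of symmetries}\label{S:Sym}

Let a Lie group $G$ act freely and properly on $Q$, preserving $D$ and the lagrangian. The lifted action on $\M$ preserves $\C$, $\Theta$ and $\Ham$. Let $\rho:\M\to\M/G$ be the quotient map and $\V=\ker T\rho$. We make the {\it dimension assumption} $T\M=\C+\V$ of \cite{BKMM}, and fix an invariant complement $\W\subset\V$ of $\C$.

Since $\bK$ has values in $\V$, there is a unique $\g$-valued 2-form $\K$ whose values generate those of $\bK$, that is, $\K(U,U')_\M=\bK(U,U')$. This is the {\it $\W$-curvature} of \cite{Bal}: if $\mathcal A$ is the $\g$-valued 1-form with $\mathcal A(U)_\M=P_\W U$, then $\K(U,U')=-\mathcal A([P_\C U,P_\C U'])=d\mathcal A(P_\C U,P_\C U')$.

The momentum map $\J:\M\to\g^*$ is given by $\langle\J,\eta\rangle=\Theta(\eta_\M)$. As $\Theta$ is invariant, Cartan's formula gives
\begin{equation}\label{Eq:Mom}
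\ins_{\eta_\M}\Omega=\langle d\J,\eta\rangle,\qquad\eta\in\g.
\end{equation}
We use the 3-form and the trivector field
$$
(d\J\wedge\K)(U_1,U_2,U_3)=\cycl\,\langle d\J(U_3),\K(U_1,U_2)\rangle,\qquad
\psi_{\pi_B}(\alpha,\beta,\gamma)=\cycl\,\gamma(\bK(X,Y)).
$$
Throughout this section, $\pi_B$ is a gauge transformation of $\pi_\nh$ with $\W\subset\ker B$. When $B$ is invariant, $\pi_B$ descends to a bivector field $\pi^B_\red$ on $\M/G$.

\subsection{Reduced brackets}

\begin{theorem}[{\cite[Thm.~4.5, Cors.~4.7 and 4.10]{Bal}}]\label{T:Sym}
Put $\Phi=dB+d\J\wedge\K$. Then
\begin{equation}\label{Eq:Sym}
\tfrac12[\pi_B,\pi_B]=-\pi_B^\sharp\Phi-\psi_{\pi_B}.
\end{equation}
If $B$ is invariant, then $\frac12[\pi^B_\red,\pi^B_\red]=-(\pi_B^\sharp\Phi)\circ\rho^*$. If in addition $\Phi=-\rho^*\phi$ for a closed 3-form $\phi$, then $\pi^B_\red$ is $\phi$-twisted Poisson.
\end{theorem}

\begin{proof}
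Applied at each point, \eqref{Eq:Mom} gives $\Omega(\bK(X,Y),Z)=\langle d\J(Z),\K(X,Y)\rangle$. This turns \eqref{Eq:Main} into \eqref{Eq:Sym}. The reduced bracket is the bracket of invariant functions, whose differentials annihilate $\W\subset\V$. So $\psi_{\pi_B}$ vanishes on them, and the other assertions follow.
\end{proof}

\subsection{The vertical-symmetry condition}\label{Ss:Vertical}

Following \cite{Bal}, $\W$ satisfies the {\it vertical-symmetry condition} if there is a fixed subalgebra $\g_\W\subset\g$ with $\W_m=\{\eta_\M(m):\eta\in\g_\W\}$ for every $m$. With or without this condition, define
$$
\theta=\Theta\circ P_\C,\qquad \sigma=-d\theta,\qquad \mu_\eta=\theta(\eta_\M)\quad(\eta\in\g).
$$

\begin{lemma}\label{L:Sigma}
The closed invariant 2-form $\sigma$ has the following properties.
\begin{enumerate}
\item[$(i)$] $\sigma|_\C=(\Omega+\JK)|_\C$.
\item[$(ii)$] $\ins_{\eta_\M}\sigma=d\mu_\eta$ for all $\eta\in\g$.
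\item[$(iii)$] Under the vertical-symmetry condition, $\W\subset\ker\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: We have $\sigma-\Omega=d(\Theta\circ P_\W)$, and $\Theta\circ P_\W$ vanishes on $\C$. So for sections $U,U'$ of $\C$,
$$
(\sigma-\Omega)(U,U')=-\Theta(P_\W[U,U'])=\Theta(\bK(U,U'))=\langle\J,\K(U,U')\rangle .
$$
$(ii)$: This is Cartan's formula for the invariant form $\theta$.

\noindent $(iii)$: For $\eta\in\g_\W$ the function $\mu_\eta$ is identically zero; now use $(ii)$.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.13, Cor.~4.14]{Bal}}]\label{T:Vert}
Under the vertical-symmetry condition, all assertions of Theorem~\ref{T:Sym} hold with $\Phi=d(B+\JK)$.
\end{theorem}

\begin{proof}
Let $\omega=\sigma-(B+\JK)$. By Lemma~\ref{L:Sigma}, the pair $(\C,\omega)$ defines $\pi_B$, and $\W\subset\ker\omega$. Since $-d\omega=\Phi$, equation \eqref{Eq:Any} is \eqref{Eq:Sym}. The passage to $\M/G$ is as before.
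\end{proof}

\section{The Poisson structure on the reduced space}\label{S:Poisson}

Let $W$ be an invariant complement of $D$ in $TQ$ that is tangent to the orbits, and let $P_D:TQ\to D$ be the projection along $W$. In this section $\W$ is the lift $(T\tau|_\V)^{-1}(W)$, so that $T\tau\circ P_\C=P_D\circ T\tau$. Every $\W$ with the vertical-symmetry condition is such a lift, with $W$ spanned by the generators of $\g_\W$ on $Q$.

\subsection{A model independent of the metric}

The annihilator $W^\circ\subset T^*Q$ restricts isomorphically to $D^*$. By Section~\ref{S:Prelim}, the pullback $\Omega_0$ of $\Omega_Q$ to $W^\circ$ is therefore nondegenerate on the distribution $\C_0$ of vectors that project into $D$. The pair $(\C_0,\Omega_0)$ defines an invariant bivector field $\pi_0$, which does not involve $\kappa$. Let $\Lambda_0$ be its reduction to $W^\circ/G$.

\begin{proposition}[{\cite[Props.~5.2, 5.5 and 5.8]{Bal}}]\label{P:Model}
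The pair $(\C,\sigma)$ defines an invariant bivector field $\pJK$, which is the gauge transformation of $\pi_\nh$ by $-\JK$. The map
$$
\Psi:\M\to W^\circ,\qquad \Psi(m)=m\circ P_D,
$$
is an equivariant diffeomorphism taking $\pJK$ to $\pi_0$. Hence it identifies the reduction $\Lambda$ of $\pJK$ with $\Lambda_0$. Under the vertical-symmetry condition, $\Lambda$ and $\Lambda_0$ are Poisson.
\end{proposition}

\begin{proof}
The map $\Psi$ is the composite of the equivariant bundle isomorphisms $\M\cong D^*\cong W^\circ$. It covers the identity of $Q$, so it takes $\C$ to $\C_0$. For $v\in T_m\M$,
$$
(\Psi^*\Theta_Q)(v)=m(P_D\,T\tau\,v)=m(T\tau\,P_\C v)=\theta(v).
$$
Thus $\Psi^*\Omega_0=\sigma$. It follows that $\sigma|_\C$ is nondegenerate and that $\Psi$ takes $\pJK$ to $\pi_0$. The gauge relation is Lemma~\ref{L:Sigma}$(i)$. For the last assertion use \eqref{Eq:Any} with $\omega=\sigma$. Only the terms $\gamma(\bK(X,Y))$ remain, and they vanish on differentials of invariant functions.
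\end{proof}

\subsection{Symplectic leaves and the dynamics}

From here on we assume the vertical-symmetry condition. Then $\ker\sigma=\W$, because $\sigma|_\C$ is nondegenerate. So for a covector $\gamma$ that vanishes on $\W$, and $v\in T\M$,
\begin{equation}\label{Eq:Presym}
\ins_v\sigma=-\gamma\quad\Longleftrightarrow\quad P_\C v=\pJK^\sharp\gamma .
\end{equation}
Taking $\gamma=\rho^*\alpha$, we see that $\Lambda$ is the reduction of the presymplectic form $\sigma$.

At each $m$ we have $\g=\g_S|_m\oplus\g_\W$, where $\g_S|_m=\{\eta:\eta_\M(m)\in\C\}$. The projection $P_S$ onto the first summand satisfies $(P_S\eta)_\M=P_\C\eta_\M$. The {\it nonholonomic momentum map} $\J^\nh$ of \cite{BKMM} is the restriction of $\J$ to $\g_S$. Let $\mu:\M\to\g^*$ have components $\mu_\eta$, and let $J$ be the canonical momentum map of $T^*Q$.

We recall a standard fact, see \cite{MMOPR}. The symplectic leaves of $T^*Q/G$ are the components of the Marsden--Weinstein quotients $J^{-1}(\nu)/G_\nu$, for $\nu\in\g^*$, and their symplectic forms pull back to the restriction of $\Omega_Q$ to $J^{-1}(\nu)$.

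\begin{theorem}[{\cite[Thms.~6.1 and 6.5]{Bal}}]\label{T:Leaves}
\
\begin{enumerate}
\item[$(i)$] We have $\mu=J\circ\Psi$, $\ \mu_\eta=\langle\J^\nh,P_S\eta\rangle$ and $\pJK^\sharp(d\mu_\eta)=-(P_S\eta)_\M$.
\item[$(ii)$] The leaves of $\Lambda$ are the components of the quotients $\mu^{-1}(\nu)/G_\nu$. Under the embedding $\M/G\hookrightarrow T^*Q/G$ induced by $\Psi$, they are the components of the intersections of $\M/G$ with the leaves of $T^*Q/G$, and they are symplectic submanifolds of those leaves.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$: The first two identities come from evaluating $\theta=\Psi^*\Theta_Q=\Theta\circ P_\C$ on $\eta_\M$. The third follows from Lemma~\ref{L:Sigma}$(ii)$ and \eqref{Eq:Presym}.

$(ii)$: By Lemma~\ref{L:Sigma}$(ii)$, $d\mu_\eta$ vanishes at a point if and only if $\eta\in\g_\W$. So $\mu$ has constant rank, and each nonempty level $N=\mu^{-1}(\nu)$ is a submanifold. By the same lemma, $v$ is tangent to $N$ exactly when $\ins_v\sigma$ annihilates $\V$. Hence \eqref{Eq:Presym} gives
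$$
TN=\W\oplus\{\pJK^\sharp(\rho^*\alpha):\alpha\in T^*(\M/G)\}\qquad\text{along }N,
$$
and $T\rho(TN)$ is the image of $\Lambda^\sharp$. Since $\mu=J\circ\Psi$ is equivariant, $N/G_\nu\to\M/G$ is an injective immersion whose image is the preimage of $J^{-1}(\nu)/G_\nu$. The components of $N/G_\nu$ are thus integral manifolds of the image of $\Lambda^\sharp$. They are whole leaves, because integral curves of $\Lambda^\sharp(df)$ lift to integral curves of the invariant vector field $\pJK^\sharp(\rho^*df)$, along which $\mu$ is constant.

Finally, $\Lambda(\alpha,\beta)=\sigma(\pJK^\sharp\rho^*\alpha,\pJK^\sharp\rho^*\beta)$. So the symplectic form of a leaf pulls back to the restriction of $\sigma=\Psi^*\Omega_Q$ to $N$. The same is true of the form induced from $J^{-1}(\nu)/G_\nu$, so the two coincide.
\end{proof}

\begin{theorem}[{\cite[Thm.~6.8, Cor.~6.9]{Bal}}]\label{T:Dyn}
Let $B$ be an invariant 2-form with $\W\subset\ker B$ that defines a dynamical gauge transformation of $\pi_\nh$. Suppose that $B+\JK=\rho^*\mathcal B$ for a 2-form $\mathcal B$ on $\M/G$. Then $\pi^B_\red$ generates the reduced dynamics, it is the gauge transformation of $\Lambda$ by $\mathcal B$, and it is $(-d\mathcal B)$-twisted Poisson. Moreover, each $\mu_\eta$ is conserved by $X_\nh$.
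\end{theorem}

\begin{proof}
The identity $X_\nh=-\pi_B^\sharp(d\Ham)$ descends to $\M/G$. By Lemma~\ref{L:Sigma}$(i)$, $\pi_B$ is defined by $(\C,\sigma-\rho^*\mathcal B)$, so it is the gauge transformation of $\pJK$ by $\rho^*\mathcal B$. Write \eqref{Eq:Gauge} for the covector $\rho^*\alpha$ and apply $T\rho$. The result is
$$
(\pi^B_\red)^\sharp(\alpha+\ins_{\Lambda^\sharp\alpha}\mathcal B)=\Lambda^\sharp\alpha ,
$$
which is the claimed gauge relation. The twisting is given by Theorem~\ref{T:Vert}. Lastly, $v=P_\C\eta_\M$ lies in $\C\cap\V$, so
$$
d\mu_\eta(X_\nh)=\sigma(v,X_\nh)=(\sigma-\rho^*\mathcal B)(v,X_\nh)=-d\Ham(v)=0,
$$
by the invariance of $\Ham$.
\end{proof}

\begin{example}[The nonholonomic particle]
Take $Q=\R^3$ with the euclidean metric and $D=\ker\epsilon$, where $\epsilon=dz-y\,dx$. Let $G=\R^2$ translate $x$ and $z$, and let $W$ be spanned by $\partial_z$. On $\M=\{p_z=yp_x\}$ use the coordinates $(x,y,z,u,p_y)$, where $u=(1+y^2)p_x$. Then $\Theta=u\,dx+p_y\,dy+yp_x\,\epsilon$, and $\theta$ is obtained by dropping the last term. Therefore
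$$
\sigma=dx\wedge du+dy\wedge dp_y,\qquad
\pJK=(\partial_x+y\partial_z)\wedge\partial_u+\partial_y\wedge\partial_{p_y}.
$$
For $(\alpha,\beta,\gamma)=(du,dp_y,dz)$ and $\omega=\sigma$ we find $\lambda_\alpha=\lambda_\beta=0$, $\lambda_\gamma=\epsilon$ and $[X,Y]=-\partial_z$. Lemma~\ref{L:Key} gives the value $-1$ for the Jacobiator. This agrees with \eqref{Eq:Jac}, whose only nonzero term is $\{p_y,\{z,u\}\}=\{p_y,y\}=-1$. On the quotient, with coordinates $(y,u,p_y)$, we get $\Lambda=\partial_y\wedge\partial_{p_y}$. Its leaves are the levels of $\mu=(u,0)$, as found in \cite{Bal}.
\end{example}

\end{document}
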